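\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\Kor}{\mathrm{Kor}}
\newcommand{\var}{\text{-var}}

\begin{document}

\title{The Burkholder-Davis-Gundy Inequality for Enhanced Martingales
at the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a BDG inequality for the $2$-variation of an enhanced c\`adl\`ag
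local martingale, after the envelope given by the law of the iterated
logarithm has been subtracted from each increment. The envelope is optimal.
It follows that the BDG inequality holds in Taylor's $\psi$-variation, and
that the best constant in the $p$-variation inequality is
$\sqrt{2\log(1/(p-2))}+O(1)$ as $p\downarrow2$. Weighted versions confirm two
estimates suggested by Zorin-Kranich.
\end{abstract}

\section{Introduction}

A local martingale $M$ in $\R^d$ and its L\'evy area form a path $\M$ in the
step-$2$ nilpotent group $G^2(\R^d)$. The homogeneous variation norms of this
path govern the estimates of rough path theory \cite{Ly}. Extending
L\'epingle's inequality \cite{Le}, Friz and Victoir \cite{FV} proved that
\begin{equation}\label{old}
\E F\big(\|\M\|_{p\var}\big)\sim \E F\big([M]_\infty^{1/2}\big)
\end{equation}
for continuous $M$, moderate $F$ and $p>2$. Chevyrev and Friz \cite{CF}
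allowed jumps, with $F$ convex. Bilinear versions are due to Kova\v{c} and
Zorin-Kranich \cite{KZ} and to Friz and Zorin-Kranich \cite{FZ}, who also
cover Hilbert spaces. All of these concern $p>2$, and (\ref{old}) is false
for $p=2$.

For Brownian motion the critical regularity was found by Taylor \cite{T}: the
power $x^p$ should be replaced by $\psi(x)=x^2/\log\log(1/x)$. Friz and
Oberhauser \cite{FO} extended this to Gaussian rough paths and to continuous
processes with sub-Gaussian increments; see also \cite[Appendix A]{FVbook}.
After a time change, their criterion gives a.s.\ finite $\psi$-variation for
continuous enhanced martingales. For real martingales with jumps, finiteness
follows from Monroe's embedding \cite{Mon}. Random walks were treated by Qian
\cite{Q} and by Lewko and Lewko \cite{LL}. For general martingales, the best
estimates near $p=2$ that we know of are those of Zorin-Kranich \cite{Z}. He
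proved L\'epingle's inequality in weighted $L^q$ with a constant of order
$\sqrt{p/(p-2)}$, and noted that his method reaches the function
$x^2/(\log(1/x))^{1+\varepsilon}$. He deduced from \cite{Q} that the constant
is at least of order $\sqrt{\log(p/(p-2))}$, and suggested that Taylor's
function, and with it this rate, might be attainable.

We prove an inequality at $p=2$ itself. Write $\LL(x)=\log\log(x\vee e^e)$
and let $R(M)^2$ be the supremum, over all dissections, of
\[
\sum_i\left(\|\M_{t_i,t_{i+1}}\|-
\sqrt{2\,[M]_{t_i,t_{i+1}}
\LL\Big(\frac{[M]_{t_{i+1}}}{[M]_{t_i,t_{i+1}}}\Big)}\right)_+^2 .
\]
Our main result, Theorem \ref{main}, states that
\[
\E F\big(R(M)\big)\le C\,\E F\big([M]_\infty^{1/2}\big)
\]
for every c\`adl\`ag local martingale and convex moderate $F$, and for every
moderate $F$ if $M$ is continuous. Nothing is assumed about the jumps. The
norm may be the Carnot-Carath\'eodory norm or the Kor\'anyi gauge; for the
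latter, $C$ does not depend on $d$. Neither the iterated logarithm nor the
factor $2$ can be lowered.

Two consequences are immediate. First, (\ref{old}) holds with the
$\psi$-variation in place of the $p$-variation. Second, the best constant
$K_{p,q}$ in
$\big\|\|\M\|_{p\var}\big\|_{L^q}\le K_{p,q}\|[M]_\infty^{1/2}\|_{L^q}$
obeys an upper bound which Brownian motion shows to be sharp: for all $p>2$
and $q\ge1$,
\[
\sqrt{2\log\frac{p}{p-2}}-C\le K_{p,q}\le\sqrt{2\log\frac{p}{p-2}}+Cq .
\]
This improves on \cite{Z} already for $d=1$. The linear growth in $q$ is
sharp too; we do not identify the bounded term for fixed $q$. In the last
section we add weights and obtain both estimates suggested in \cite{Z}, with
the same dependence on the weight as there.

As in Taylor's work, the proof bounds the contribution of exceptional
intervals scale by scale. Two further points are needed. The norm of a
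group-valued increment must be reduced to a real martingale transform without
losing a constant factor. Also, the jumps which are visible at a given scale
destroy Gaussian tails, and we have to show that each jump is charged only a
bounded amount over all scales.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert-Schmidt
norm of a matrix. The group $G=G^2(\R^d)$ is $\R^d\times so(d)$ with product
\[
(x,A)(x',A')=\big(x+x',\,A+A'+\tfrac12(x\otimes x'-x'\otimes x)\big)
\]
and dilations $(x,A)\mapsto(cx,c^2A)$. Put $e^v=(v,0)$ and
$\pi_2(x,A)=A+\frac12x\otimes x$. Then
$\pi_2(gg')=\pi_2(g)+\pi_2(g')+x\otimes x'$ for $g=(x,A)$, $g'=(x',A')$.

Fix a continuous homogeneous norm $\|\cdot\|$ on $G$ which is symmetric,
sub-additive and normalized by $\|e^v\|=|v|$. One example is the
Carnot-Carath\'eodory norm. Another is the Kor\'anyi gauge
\[
\|(x,A)\|_{\Kor}=\big(|x|^4+4|A|^2\big)^{1/4}=\big(2|\pi_2(x,A)|\big)^{1/2},
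\]
which is sub-additive by the formula for $\pi_2(gg')$. Letting $n\to\infty$
in $n\|(x,A/n)\|=\|(x,A)^n\|\le n\|(x,A)\|$ shows $|x|\le\|(x,A)\|$. Let
$\kappa$ be the least constant with $\|\cdot\|\le\kappa\|\cdot\|_{\Kor}$.
\emph{The constants $C,c>0$ depend only on $\kappa$ and on the parameters
shown as subscripts.}

Filtrations satisfy the usual conditions, and local martingales are
$\R^d$-valued, c\`adl\`ag and null at $0$. We write $[M]=\sum_i[M^i]$ and
$[M]_{s,t}=[M]_t-[M]_s$. The lift of $M$ is
\[
\M_t=\Big(M_t,\ \frac12\int_0^t(M_{s-}\otimes dM_s-dM_s\otimes M_{s-})\Big),
\qquad \M_{s,t}=\M_s^{-1}\M_t ,
\]
as in \cite{FV,CF}. It satisfies $\M_t=\M_{t-}e^{\Delta M_t}$. A
discrete-time martingale with differences $\xi_k$ is regarded as a step
process, so that $\M_{s,t}=e^{\xi_{s+1}}\cdots e^{\xi_t}$.

A continuous increasing $F:\R^+\to\R^+$, vanishing only at $0$, is
\emph{moderate} if $\sup_{x>0}F(2x)/F(x)<\infty$. We use three classical
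results. For the independence of $d$ in the first, see \cite{KS}.

\begin{theorem}[Burkholder-Davis-Gundy]\label{BDG}
Let $F$ be moderate, and let $F$ be convex or $M$ continuous. Then
$\E F(\sup_t|M_t|)$ and $\E F([M]_\infty^{1/2})$ are comparable, with
constants depending only on $F$.
\end{theorem}

\begin{lemma}[{Good $\lambda$ inequality, \cite[p.~94]{RW}}]\label{good}
Let $X,Y\ge0$ satisfy
$\Prob(X>2\lambda,Y\le\delta\lambda)\le\Psi(\delta)\Prob(X>\lambda)$ for all
$\lambda,\delta>0$, where $\Psi(0+)=0$. Then $\E F(X)\le C_{F,\Psi}\E F(Y)$
for every moderate $F$.
\end{lemma}

\begin{lemma}[{Garsia-Neveu, see \cite[Ch.~VI]{DM}}]\label{GN}
Let $X,Y\ge0$ satisfy $\E(X-\lambda)_+\le\E(Y;X>\lambda)$ for all
$\lambda>0$. Let $F$ be convex and moderate, with right derivative $F'$, and
put $\gamma=\sup_{x>0}xF'(x)/F(x)<\infty$. Then $\E F(X)\le\E F(\gamma Y)$.
\end{lemma}

\begin{proof}
The hypothesis passes to $X\wedge n$, so let $X$ be bounded. It also holds
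for $\lambda=0$. Integrating it against $dF'(\lambda)$, with mass $F'(0)$ at
$0$, gives $\E F(X)\le\E(YF'(X))$. Now take expectations in
$F(\gamma Y)\ge F(X)+F'(X)(\gamma Y-X)\ge(1-\gamma)F(X)+\gamma YF'(X)$.
\end{proof}

\medskip
The envelope is $h_K(b)=\sqrt{2b\LL(K/b)}$, with $h_K(0)=0$. It is continuous
and nondecreasing in both $b$ and $K$. Hence
\begin{equation}\label{hbound}
\sqrt{2b}\le h_K(b)\le\sqrt{2(b\vee K)} .
\end{equation}

\begin{definition}
The excess of $M$ up to time $t$ is
\[
R_t(M)=\sup_{0\le t_0<\dots<t_n\le t}\Big(\sum_i
\big(\|\M_{t_i,t_{i+1}}\|-h_{[M]_{t_{i+1}}}([M]_{t_i,t_{i+1}})\big)_+^2
\Big)^{1/2},
\]
and $R(M)=R_\infty(M)=\sup_tR_t(M)$. For $K>0$ we define $R^K_{u,t}(M)$ in
the same way, using dissections in $[u,t]$ and the fixed envelope $h_K$.
\end{definition}

By right-continuity it is enough to use $t$ and dyadic rationals as
dissection points. So $R_t$ is optional. It is nondecreasing in $t$,
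homogeneous of degree one in $M$, and $R_t(M)=R(M^t)$ for the stopped process
$M^t$.

\begin{lemma}\label{glue}
For $u\le t\le\infty$ we have, path by path,
\begin{enumerate}
\item[(i)] $R_t(M)\le R_u(M)+2R^K_{u,t}(M)+\sqrt{2[M]_t}$ \ if
$0<K\le[M]_u$;
\item[(ii)] $R_t(M)\le R_u(M)+2R(M^t-M^u)+\sqrt{2[M]_{u,t}}$;
\item[(iii)] $R_t(M)\le R_{t-}(M)+|\Delta M_t|$ \ if $0<t<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<u<v$, the envelope of $[s,v]$ is at least that of $[s,u]$. So the
excess of $[s,v]$ is at most that of $[s,u]$ plus $\|\M_{u,v}\|$. Taking
$v=t$ and $u\uparrow t$ gives (iii). It also follows that $R_t$ is at most
the sum of $R_u$, of $\sup_{u\le v\le t}\|\M_{u,v}\|$, and of the
contribution of the intervals in $[u,t]$. Since $h_K$ is monotone in $K$, the
last term is at most $R^K_{u,t}(M)$ in case (i) and $R(M^t-M^u)$ in case
(ii). By (\ref{hbound}), the middle term is at most the same quantity plus
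$\sqrt{2[M]_t}$, respectively $\sqrt{2[M]_{u,t}}$.
\end{proof}

\section{Discrete martingales on the group}

The first lemma is deterministic. It bounds the norm of a product by a
transform of its factors, with multipliers of length at most one. The proof
uses a regularization of Moreau-Yosida type.

\begin{lemma}\label{lin}
For every $r>0$ there is a Borel map $H_r:G\to\R^d$ with $|H_r|\le1$ such
that, whenever $g_0=1$ and $g_k=g_{k-1}e^{v_k}$,
\[
\|g_n\|\le\Big(1+\frac{\kappa^2}4\Big)r
+\sum_{k=1}^n\langle H_r(g_{k-1}),v_k\rangle+\frac3r\sum_{k=1}^n|v_k|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(g)=\|g\|_{\Kor}^4=4|\pi_2(g)|^2$. For $g=(x,A)$,
\[
\pi_2(ge^{tv})=\pi_2(g)+t\,x\otimes v+\tfrac{t^2}2v\otimes v,\qquad
\pi_2(e^{tv}g)=\pi_2(g)+t\,v\otimes x+\tfrac{t^2}2v\otimes v .
\]
The derivatives of $\Phi(ge^{tv})$ and $\Phi(e^{tv}g)$ at $t=0$ are thus
$\langle4|x|^2x-8Ax,v\rangle$ and $\langle4|x|^2x+8Ax,v\rangle$. The two
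gradients have the same length, because $Ax\perp x$. The second derivative of
$\Phi(ge^{tv})$ at $t=0$ is
$8|x|^2|v|^2+4\langle x,v\rangle^2\le12\,\Phi(g)^{1/2}|v|^2$.

Put $P=r^{-1}(r^4+\Phi)^{1/2}$, and define $\nabla P$ and $\nabla'P$ by
differentiating $P(ge^{tv})$ and $P(e^{tv}g)$ at $t=0$. Then
$|\nabla P|=|\nabla'P|$. Concavity of the square root gives
$\frac{d^2}{dt^2}P(ge^{tv})\le6|v|^2/r$ at $t=0$. As $g$ is arbitrary this
holds for all $t$, so
\begin{equation}\label{Ptaylor}
P(ge^v)\le P(g)+\langle\nabla P(g),v\rangle+3|v|^2/r .
\end{equation}
Now let $f(g)=\min_{\gamma\in G}\big(\|g\gamma^{-1}\|+P(\gamma)\big)$. The
minimizers form a nonempty compact set which has closed graph as a function
of $g$, so we can choose a minimizer $\gamma(g)$ in a Borel way. We have
$f(1)\le P(1)=r$ and
\[
f(g)\ge\inf_\gamma\big(\|g\|-\kappa\|\gamma\|_{\Kor}
+\|\gamma\|_{\Kor}^2/r\big)\ge\|g\|-\kappa^2r/4 .
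\]
Set $H_r(g)=\nabla P(\gamma(g))$. Comparing $\gamma(g)$ with $e^v\gamma(g)$
gives $P(e^v\gamma(g))\ge P(\gamma(g))-|v|$ for all $v$. Hence
$|H_r(g)|=|\nabla'P(\gamma(g))|\le1$. Using $\gamma(g)e^v$ as a competitor
for $f(ge^v)$, we get from (\ref{Ptaylor}) that
$f(ge^v)\le f(g)+\langle H_r(g),v\rangle+3|v|^2/r$. Sum this along $(g_k)$.
\end{proof}

\medskip
In the next two lemmas $(\zeta_k)$ and $(z_k)$ are finite, bounded, adapted
real sequences with $|\zeta_k|\le z_k$, and $\E_{k-1}$ is conditional
expectation given $\F_{k-1}$. The first lemma is a standard exponential
bound, in the spirit of \cite{Fr}.

\begin{lemma}\label{expo}
If $z_k\le\eta$ for all $k$, then for $\lambda,u>0$
\[
\Prob\Big(\sup_t\sum_{k\le t}
\big(\zeta_k-\E_{k-1}\zeta_k-\tfrac\lambda2z_k^2\big)
>(\lambda^{-1}+\eta)u\Big)\le e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $\mu=(\lambda^{-1}+\eta)^{-1}$, so that $1-\mu\eta=\mu/\lambda$. Since
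$\log(1+x)\ge x-x^2/(2(1-|x|))$ for $|x|<1$, we have
$\exp(\mu\zeta_k-\mu\lambda z_k^2/2)\le1+\mu\zeta_k$. Thus the exponential of
$\mu$ times the sum is a supermartingale starting at $1$.
\end{proof}

\begin{lemma}\label{poly}
For $r\ge0$ put (with $0/0=0$)
\[
w=\sup_{s\le t}\sum_{s<k\le t}
\Big(\zeta_k-\E_{k-1}\zeta_k-\frac{z_k^2}{z_k+r}\Big).
\]
Then $\E(w-u)_+^2\le Cu^{-3}\,\E\sum_kz_k^2(z_k+r)^3$ for every $u>0$.
\end{lemma}

\begin{proof}
Let $D_k$ be the $k$th summand, $w_0=0$ and $w_k=(w_{k-1}+D_k)_+$. Then
$w=\max_kw_k$. By Taylor's formula,
\[
w_k^5\le w_{k-1}^5+5w_{k-1}^4D_k+40\big(w_{k-1}^3D_k^2+|D_k|^5\big).
\]
As $\E_{k-1}|D_k|^n\le3^n\E_{k-1}z_k^n$ for $n\ge1$, we obtain
\[
\E_{k-1}w_k^5-w_{k-1}^5\le
\E_{k-1}\Big(-\frac{5w_{k-1}^4z_k^2}{z_k+r}+360\,w_{k-1}^3z_k^2+Cz_k^5\Big).
\]
The first two terms on the right have a nonpositive sum if
$w_{k-1}\ge72(z_k+r)$. Otherwise their sum is at most $Cz_k^2(z_k+r)^3$.
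Stopping when $w_k$ first exceeds $x$ yields
$\Prob(w>x)\le Cx^{-5}\E\sum_kz_k^2(z_k+r)^3$. Integrate against $2x\,dx$
over $x>u$.
\end{proof}

\begin{proposition}\label{key}
Let $M$ be a discrete-time martingale with finitely many steps $\xi_k$. For
every $K>0$,
\[
\E R^K_{0,\infty}(M)\le
C\Big(\sqrt K+\E\sum_k|\xi_k|\wedge\frac{|\xi_k|^2}{\sqrt K}\Big).
\]
\end{proposition}

\begin{proof}
By scaling we take $K=1$. Put $y_k=|\xi_k|$ and $\phi(y)=y\wedge y^2$. We
measure time by the clock
\[
T_t=\sum_{k\le t}\big(\phi(y_k)+\E_{k-1}\phi(y_k)\big),\qquad
T_{s,t}=T_t-T_s .
\]
Then $\E T_\infty=2\E\sum_k\phi(y_k)$, and $[M]_{s,t}\le T_{s,t}$ whenever
$T_{s,t}\le1$.

\emph{Step 1: windows.} To the scale $j\ge0$ we attach
\[
a=2^{-j},\qquad\theta=\sqrt{2\LL(2^j)}\ge\sqrt2,\qquad
m=\lceil\theta^2\rceil,\qquad\delta=a/m .
\]
For integers $i,l\ge0$ let $\sigma_i=\min\{t:T_t\ge i\delta\}$ and
\[
J_i=\{k:i\delta\le T_{k-1}<i\delta+a\},\qquad
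B_l=\{k:la\le T_{k-1}<(l+2)a\}.
\]
Membership of $k$ in these sets is $\F_{k-1}$-measurable. Each $k$ lies in at
most $m$ of the $J_i$ and two of the $B_l$, and
$J_i\subset B_{\lfloor i/m\rfloor}$. Call $t$ \emph{admissible} for $i$ if
$i\delta\le T_t<i\delta+a$. In that case $\sigma_i\le t$,
$(\sigma_i,t]\subset J_i$ and $[M]_{\sigma_i,t}\le T_{\sigma_i,t}<a$.

We shall construct random variables $e_{j,l}\ge0$ with
\begin{equation}\label{esum}
\E\sum_{j,l}e_{j,l}^2\le C(1+\E T_\infty)
\end{equation}
such that, at every scale $j$ and for every $t$ admissible for $i$,
\begin{equation}\label{window}
\|\M_{\sigma_i,t}\|\le\theta[M]_{\sigma_i,t}^{1/2}+C\sqrt a
+Ce_{j,\lfloor i/m\rfloor}.
\end{equation}

\emph{Step 2: three sizes of jumps.} Fix $j,i$ and put
$l=\lfloor i/m\rfloor$. Let
$x_k=\langle H_{\sqrt a}(\M_{\sigma_i,k-1}),\xi_k\rangle$ for $k\in J_i$, and
$x_k=0$ otherwise. Then $|x_k|\le y_k$ and $\E_{k-1}x_k=0$. For admissible
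$t$, Lemma \ref{lin} gives
\[
\|\M_{\sigma_i,t}\|\le C\sqrt a+\sum_{\sigma_i<k\le t}x_k .
\]
Put $\eta=\sqrt a/\theta^2$ and $\rho=2\sqrt a/\theta$. Call step $k$
\emph{small} if $y_k\le\eta$, \emph{medium} if $\eta<y_k\le3\rho$, and
\emph{large} if $y_k>3\rho$. Let $\chi_{1,k},\chi_{2,k},\chi_{3,k}$ indicate
that $k\in J_i$ and that the step is of the respective kind. Set
\[
S_\nu(t)=\sum_{\sigma_i<k\le t}
\big(x_k\chi_{\nu,k}-\E_{k-1}(x_k\chi_{\nu,k})\big),\qquad
b_\nu(t)=\sum_{\sigma_i<k\le t}y_k^2\chi_{\nu,k}.
\]
For admissible $t$ we have $\sum_{\sigma_i<k\le t}x_k=S_1+S_2+S_3$ and
$[M]_{\sigma_i,t}=b_1+b_2+b_3$. Below, $\lambda$ ranges over the $m$ numbers
$\theta/\beta$ with $\beta\in\{n\sqrt a/m:1\le n\le m\}$. All of them satisfy
$\lambda\ge\theta/\sqrt a=2/\rho$.

\emph{Small steps.} Let
\[
v_{i,\lambda}=\Big(\sup_{t\ge\sigma_i}
\frac{S_1(t)-\lambda b_1(t)/2}{\lambda^{-1}+\eta}
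-\frac{\theta^2}2-\theta\Big)_+ ,
\]
with $v_{i,\lambda}=0$ if $\sigma_i=\infty$. From $\theta/\lambda\le\sqrt a$
and $\eta\theta^2=\sqrt a$ we get
\begin{equation}\label{small}
S_1\le\frac{\lambda b_1}2+\frac{\theta^2}{2\lambda}+3\sqrt a
+2\sqrt a\,v_{i,\lambda}.
\end{equation}
Lemma \ref{expo}, applied after time $\sigma_i$, shows that
$\E v_{i,\lambda}^2\le2e^{-\theta^2/2-\theta}\Prob(\sigma_i<\infty)$. At most
$1+T_\infty/\delta$ of the $\sigma_i$ are finite. Therefore
\begin{equation}\label{smallsum}
\E\sum_{i,\lambda}a\,v_{i,\lambda}^2\le
2m^2e^{-\theta^2/2-\theta}(1+\E T_\infty).
\end{equation}
For large $j$ we have $e^{-\theta^2/2}=1/(j\log2)$ and
$m^2e^{-\theta}\le C\theta^{-4}\le C(\log j)^{-2}$. So the right side is
summable in $j$.

\emph{Medium steps.} Let $w_i$ be the variable of Lemma \ref{poly} for
$\zeta_k=x_k\chi_{2,k}$, $z_k=y_k\chi_{2,k}$ and $r=\rho$. Then
\begin{equation}\label{medium}
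S_2\le b_2/\rho+w_i\le\lambda b_2/2+w_i ,
\end{equation}
and $\E(w_i-\sqrt a)_+^2\le C\theta^{-3}\E\sum_ky_k^2\chi_{2,k}$. Summing
over $i$ costs a factor $m\le2\theta^2$. A medium step satisfies
$\theta^{-1}<(y_k/\sqrt a)^{1/2}$ and $y_k\le6\sqrt a$. Hence
\begin{equation}\label{mediumsum}
\E\sum_i(w_i-\sqrt a)_+^2\le
C\,\E\sum_ky_k^2\Big(\frac{y_k}{\sqrt a}\Big)^{1/2}\one_{y_k\le6\sqrt a}.
\end{equation}
The sum over $j$ is geometric, and is at most
$C\E\sum_ky_k^2\one_{y_k\le6}\le C\E T_\infty$.

\emph{Large steps.} Now let $z_k=y_k$ if $k\in B_l$ and
$3\rho<y_k\le\sqrt a$, and $z_k=0$ otherwise. Let $w'_l$ be the variable of
Lemma \ref{poly} for $\zeta_k=-z_k$ and $r=0$, that is,
$w'_l=\sup_{s\le t}\sum_{s<k\le t}(\E_{k-1}z_k-2z_k)$. It depends on $i$ only
through $l$. Since $y\one_{y>\sqrt a}\le\phi(y)/\sqrt a$, we have for
admissible $t$, with sums over $\sigma_i<k\le t$,
\begin{align}
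S_3&\le\sum y_k\chi_{3,k}+\sum\E_{k-1}z_k+T_{\sigma_i,t}/\sqrt a\notag\\
&\le3\sum y_k\chi_{3,k}+w'_l+\sqrt a\ \le\ \lambda b_3/2+w'_l+\sqrt a .
\label{large}
\end{align}
In the last step we used $3y_k\le y_k^2/\rho$ for large steps. By Lemma
\ref{poly},
\begin{equation}\label{largesum}
\E\sum_l(w'_l-\sqrt a)_+^2\le
C\,\E\sum_ky_k^2\Big(\frac{y_k}{\sqrt a}\Big)^3\one_{y_k\le\sqrt a}.
\end{equation}
Again the sum over $j$ is at most $C\E T_\infty$.

We now define
\[
e_{j,l}^2=(w'_l-\sqrt a)_+^2+\sum_{i:\lfloor i/m\rfloor=l}
\Big((w_i-\sqrt a)_+^2+a\sum_\lambda v_{i,\lambda}^2\Big).
\]
Then (\ref{esum}) follows from (\ref{smallsum}), (\ref{mediumsum}) and
(\ref{largesum}). Given an admissible $t$, put $b=[M]_{\sigma_i,t}<a$ and
choose $\beta$ in our grid with $\sqrt b\le\beta\le\sqrt b+\sqrt a/m$. For
$\lambda=\theta/\beta$,
\[
\frac{\lambda b}2+\frac{\theta^2}{2\lambda}\le\theta\beta
\le\theta\sqrt b+\sqrt a .
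\]
Adding (\ref{small}), (\ref{medium}) and (\ref{large}) proves (\ref{window}).

\emph{Step 3: dissections.} Intervals with $T_{s,t}=0$ have trivial
increments. Call $[s,t]$ \emph{short} if $0<T_{s,t}\le1/2$. For such an
interval choose $j$ with $a/4<T_{s,t}\le a/2$, and let
$i=\lfloor T_s/\delta\rfloor$. Both $s$ and $t$ are admissible for $i$,
because $\delta\le a/2$. Moreover $[M]_{\sigma_i,s}<\delta\le a/\theta^2$,
and $\theta[M]_{s,t}^{1/2}\le h_1([M]_{s,t})$ because $[M]_{s,t}\le a$. Apply
(\ref{window}) to both terms of
$\|\M_{s,t}\|\le\|\M_{\sigma_i,s}\|+\|\M_{\sigma_i,t}\|$. This gives
\begin{equation}\label{short}
\|\M_{s,t}\|\le h_1([M]_{s,t})+CT_{s,t}^{1/2}+Ce_{j,l},
\qquad l=\lfloor T_s/a\rfloor .
\end{equation}
Among non-overlapping short intervals, a given pair $(j,l)$ occurs at most
four times. With $Z=T_\infty+\sum e_{j,l}^2$, the excesses of the short
intervals of a dissection therefore have $\ell^2$-norm at most $CZ^{1/2}$.

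If $T_{s,t}>1/2$, cut $[s,t]$ from left to right, taking alternately the
longest interval of clock length at most $1/2$ and one single step. Each such
pair has clock length more than $1/2$, so there are at most $6T_{s,t}$
pieces. A single step has norm $y_k\le1+\phi(y_k)$. A short piece has norm at
most $C(1+e_{j,l}^2)$, by (\ref{short}). Hence the sum of $\|\M_{s,t}\|$ over
all intervals of a dissection with $T_{s,t}>1/2$ is at most $CZ$. Altogether
$R^1_{0,\infty}(M)\le C(1+Z)$, and we conclude by (\ref{esum}).
\end{proof}

\section{Excess and $2$-variation BDG}

We first treat $F(x)=x$.

\begin{proposition}\label{davis}
Every local martingale satisfies $\E R(M)\le C\,\E[M]_\infty^{1/2}$.
\end{proposition}

\begin{proof}
Suppose first that $M$ is a discrete-time martingale with finitely many
steps. For $l\in\mathbb Z$ let $\tau_l=\min\{k:[M]_k>4^l\}$, and let
$\mathcal L$ be the finite random set of those $l$ with $\tau_l<\tau_{l+1}$.
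Equivalently, $l\in\mathcal L$ means that $\tau_l<\infty$ and
$[M]_{\tau_l}\le4^{l+1}$, which is an event in $\F_{\tau_l}$. The first of
the times $\tau_l$, $l\in\mathcal L$, is the time of the first nonzero step,
and there the excess is still $0$. So Lemma \ref{glue}(i) gives
\[
R(M)\le\sum_{l\in\mathcal L}
\Big(2R^{4^l}_{\tau_l,\tau_{l+1}}(M)+\sqrt{2[M]_{\tau_{l+1}}}\Big).
\]
Apply Proposition \ref{key} with $K=4^l$ to the steps in
$(\tau_l,\tau_{l+1}]$, conditionally on $\{l\in\mathcal L\}$. The steps
before $\tau_{l+1}$ have square sum at most $4^{l+1}$. The step at
$\tau_{l+1}$, if any, and $2^l$ are both at most $[M]_{\tau_{l+1}}^{1/2}$.
Thus
\[
\E\big(R^{4^l}_{\tau_l,\tau_{l+1}}(M);\,l\in\mathcal L\big)\le
C\,\E\big([M]_{\tau_{l+1}}^{1/2};\,l\in\mathcal L\big).
\]
If $l'$ is the successor of $l$ in $\mathcal L$, then $\tau_{l+1}=\tau_{l'}$
and $[M]_{\tau_{l'}}^{1/2}\le2^{l'+1}$. Since $2^{l'}<[M]_\infty^{1/2}$, a
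geometric sum shows
$\sum_{l\in\mathcal L}[M]_{\tau_{l+1}}^{1/2}\le5[M]_\infty^{1/2}$. This
settles the discrete case.

In general we may assume $\E[M]_\infty^{1/2}<\infty$, so that $M$ is a
martingale. Let $M^{(n)}$ be $M$ sampled at the times $k2^{-n}\le n$. At each
dyadic time, the lift and the bracket of $M^{(n)}$ are Riemann sums which
converge in probability to those of $M$. Along a subsequence they converge
a.s.\ at all dyadic times, and then $R(M)\le\liminf R(M^{(n)})$. By Fatou's
lemma and Theorem \ref{BDG},
\[
\E R(M)\le C\sup_n\E[M^{(n)}]_\infty^{1/2}\le C\,\E\sup_t|M_t|
\le C\,\E[M]_\infty^{1/2}.
\]
\end{proof}

\medskip
If $N$ vanishes up to a stopping time $\tau$ and $E\in\F_\tau$, then
$\one_EN$ is again a local martingale. Hence moment bounds for $R(N)$ also
hold conditionally on $\F_\tau$. We use this below without comment.

\begin{theorem}\label{main}
Let $M$ be a c\`adl\`ag local martingale in $\R^d$.
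\begin{enumerate}
\item[(i)] For every convex moderate $F$,
\begin{equation}\label{mainineq}
\E F\big(R(M)\big)\le C_F\,\E F\big([M]_\infty^{1/2}\big),
\end{equation}
and $\|R(M)\|_{L^q}\le Cq\,\|[M]_\infty^{1/2}\|_{L^q}$ for $1\le q<\infty$.
\item[(ii)] If $M$ is continuous, (\ref{mainineq}) holds for every moderate
$F$, and $Cq$ can be replaced by $C\sqrt q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $R=R(M)$. For $\lambda>0$ let $\tau=\inf\{t:R_t(M)>\lambda\}$, so that
$\{\tau<\infty\}=\{R>\lambda\}$. On this event Lemma \ref{glue}(ii),(iii)
give
\[
R-\lambda\le|\Delta M_\tau|+2R(M-M^\tau)+\sqrt{2[M]_\infty}.
\]
Now $|\Delta M_\tau|^2\le[M]_\infty$ and
$[M-M^\tau]_\infty\le[M]_\infty\one_{\tau<\infty}$. By Proposition
\ref{davis},
\[
\E(R-\lambda)_+\le C\,\E\big([M]_\infty^{1/2};R>\lambda\big).
\]
Lemma \ref{GN} yields (i); note that $\gamma=q$ for $F(x)=x^q$.

Let $M$ be continuous. Fix $\delta>0$ and an integer $n\ge1$, and put
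$b=\delta^2\lambda^2$. Define $\rho_0=\tau$,
$\rho_i=\inf\{t\ge\tau:[M]_{\tau,t}>ib/n\}$ and
$N^i=M^{\rho_i}-M^{\rho_{i-1}}$ for $1\le i\le n$. Then
$[N^i]_\infty\le b/n$, and $R(N^i)$ is $\F_{\rho_i}$-measurable. The moment
bounds in (i) imply
\[
\E\Big(\exp\big(c\sqrt{n/b}\,R(N^i)\big)\,\Big|\,\F_{\rho_{i-1}}\Big)\le2 .
\]
On $\{\tau<\infty,[M]_\infty\le b\}$ we have $\rho_n=\infty$, and Lemma
\ref{glue} gives $R\le\lambda+2\sum_iR(N^i)+\sqrt{2nb}$. By Markov's
inequality,
\[
\Prob\big(R>2\lambda,\,[M]_\infty^{1/2}\le\delta\lambda\big)\le
2^n\exp\Big(cn-\frac{c\sqrt n}{2\delta}\Big)\Prob(R>\lambda).
\]
Choose $n=\lfloor c_1/\delta^2\rfloor$ with $c_1$ small. We obtain the
hypothesis of Lemma \ref{good} with $\Psi(\delta)=Ce^{-c/\delta^2}$; for
$\delta^2>c_1$ it holds trivially once $C$ is large. This proves
(\ref{mainineq}) for all moderate $F$. The same hypothesis holds for
$X=R\wedge k$, and integrating it gives
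\[
2^{-q}\E X^q\le\Psi(\delta)\E X^q+\delta^{-q}\E[M]_\infty^{q/2}.
\]
Take $\delta=c_2/\sqrt q$, with $c_2$ so small that
$\Psi(\delta)\le2^{-q-1}$ for all $q\ge1$, and let $k\to\infty$.
\end{proof}

\begin{remark}
Convexity cannot be dropped in (i). Indeed
$\sup_t|M_t|\le R(M)+\sqrt{2[M]_\infty}$, and with jumps the classical upper
bound fails for $F(x)=x^q$, $q<1$.
\end{remark}

\begin{remark}
For the Kor\'anyi gauge $\kappa=1$, so the constants do not depend on $d$.
By finite-dimensional projection and Fatou's lemma the theorem then holds in
any separable Hilbert space. It also covers the It\^o lift. The It\^o integral
$\int_s^t(M_{u-}-M_s)\otimes dM_u$ differs from $\pi_2(\M_{s,t})$ by a matrix
of norm at most $[M]_{s,t}/2$, which changes the excess by at most
$[M]_\infty^{1/2}$.
\end{remark}

\section{Path regularity and optimal constants}

\subsection{Taylor variation and $p$-variation}

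Let $\psi(x)=x^2/\LL(1/x)$ and
\[
\|\M\|_{\psi\var}=\inf\Big\{c>0:\ \sup_{(t_i)}\sum_i
\psi\big(\|\M_{t_i,t_{i+1}}\|/c\big)\le1\Big\}.
\]
With $x^p$ in place of $\psi$ this is $\|\M\|_{p\var}$. For $p>2$ put
$L_p=\log\frac p{p-2}$.

\begin{lemma}\label{path}
Path by path, and for all $p>2$,
\[
\|\M\|_{\psi\var}\le6\big([M]_\infty^{1/2}+R(M)\big),\qquad
\|\M\|_{p\var}\le\sqrt{2L_p+2}\;[M]_\infty^{1/2}+R(M).
\]
\end{lemma}

\begin{proof}
For any dissection, $\|\M_{t_i,t_{i+1}}\|\le h_K(b_i)+r_i$, where
$K=[M]_\infty$, $\sum b_i\le K$ and $\sum r_i^2\le R(M)^2$.

For the first bound, scale so that $K^{1/2}+R(M)=1$. Put
$\omega_i=b_i+r_i^2$, so that $\sum\omega_i\le1$ and
$\|\M_{t_i,t_{i+1}}\|/6\le x_i:=h_1(\omega_i)/3$. From $\LL(u)\le\sqrt u$ for
$u\ge1$ we get $x_i^4\le\omega_i$. Hence
$\LL(1/\omega_i)\le\LL(x_i^{-4})\le3\LL(1/x_i)$, and $\psi(x_i)\le\omega_i$.

For the second, scale so that $K=1$ and put $\varepsilon=e^{-L_p}=(p-2)/p$.
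Then $h_1(b)^p=b\,(2b^\varepsilon\LL(1/b))^{p/2}$. For $b\le1$ we have
$b^\varepsilon\LL(1/b)\le L_p+1$. This is clear if $b\ge e^{-e}$, and for
$b=e^{-u}$ with $u>e$ the left side equals
$e^{-\varepsilon u}(L_p+\log(\varepsilon u))$. So
$\sum h_1(b_i)^p\le(2L_p+2)^{p/2}$. Minkowski's inequality and
$\|r\|_{\ell^p}\le\|r\|_{\ell^2}$ finish the proof.
\end{proof}

\medskip
Since $\|\M\|_{\psi\var}\ge\sup_t|M_t|$, Theorems \ref{BDG} and \ref{main}
now give the endpoint form of (\ref{old}).

\begin{theorem}\label{taylor}
Let $F$ be moderate, and let $F$ be convex or $M$ continuous. Then
\[
C_F^{-1}\,\E F\big([M]_\infty^{1/2}\big)\le\E F\big(\|\M\|_{\psi\var}\big)
\le C_F\,\E F\big([M]_\infty^{1/2}\big).
\]
\end{theorem}

By equivalence of homogeneous norms this holds for every continuous
homogeneous norm on $G$, with a constant depending on the norm.

\begin{remark}
Suppose a dissection has at most $n$ intervals. Separating those with
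$b_i<K/n^2$ shows $\sum h_K(b_i)^2\le2K(\LL(n)+2)$. So the $2$-variation over
such dissections is at most $\sqrt{2\LL(n)+4}\,[M]_\infty^{1/2}+R(M)$. This
is a bound for all enhanced martingales with the leading term found in
\cite{LL} for random walks.
\end{remark}

\subsection{Brownian lower bounds}

Let $B$ be a real Brownian motion stopped at time $1$, placed on a line in
$\R^d$. Its lift has $\|\mathbf B_{s,t}\|=|B_t-B_s|$. We write $B_I$ for the
increment over an interval $I$. The next lemma is a quantitative form of the
covering arguments in \cite{T,LL}.

\begin{lemma}\label{cover}
For all large $u$ there is a random finite family of non-overlapping
intervals $I\subset[0,1]$ with
\[
|I|\ge e^{-u},\qquad|B_I|\ge\theta_u|I|^{1/2},\qquad
\theta_u:=\sqrt{2\log u}-1,
\]
whose total length $\mu_u$ satisfies $\E\mu_u\ge1-1/u$.
\end{lemma}

\begin{proof}
Put $s=\log u$, $m=\lceil s\rceil$ and $n=\lfloor u/\log m\rfloor$. Among the
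$m$-adic intervals of generations $1,\dots,n$ with
$|B_I|\ge\theta_u|I|^{1/2}$, take the maximal ones. Fix $x\in[0,1)$, let
$I_j$ be the interval of generation $j$ containing $x$, and put
$G_j=B_{I_j}|I_j|^{-1/2}$. This Gaussian sequence has covariance
$m^{-|j-k|/2}$. So $G_j=m^{-1/2}G_{j-1}+(1-1/m)^{1/2}Z_j$, with $Z_j$
standard normal and independent of the past. Shifting a centred Gaussian does
not decrease its two-sided tail. Given the past, the event
$|G_j|\ge\theta_u$ therefore has probability at least
\[
\pi=\Prob\big((1-1/m)^{1/2}|Z_1|\ge\theta_u\big)
\ge c\,\theta_u^{-1}e^{-\theta_u^2/2}
\ge c\,s^{-1/2}e^{\sqrt{2s}}/u .
\]
For large $u$ we get $\pi n\ge s$. So $x$ is left uncovered with probability
at most $e^{-\pi n}\le1/u$. Integrate in $x$.
\end{proof}

\medskip
Let $K_{p,q}$ be the best constant in
$\big\|\|\M\|_{p\var}\big\|_{L^q}\le K_{p,q}\|[M]_\infty^{1/2}\|_{L^q}$ over
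all local martingales, and $K^c_{p,q}$ the best constant over continuous
ones.

\begin{theorem}\label{optimal}
\begin{enumerate}
\item[(i)] Replace the envelope $h_K(b)$ by $\sqrt b\,\vartheta(K/b)$, with
$\vartheta\ge0$ nondecreasing on $[1,\infty)$. If $\sqrt{2\LL}-\vartheta$ is
bounded above, Theorem \ref{main} remains true, with constants depending on
$\vartheta$. Otherwise the excess of $B$ is a.s.\ infinite.
\item[(ii)] Let $\tilde\psi(x)=x^2\chi(x)$ with $\chi>0$ nondecreasing. If
$\tilde\psi=O(\psi)$ at $0$, the upper bound of Theorem \ref{taylor} holds
for $\tilde\psi$. Otherwise $\|\mathbf B\|_{\tilde\psi\var}=\infty$ a.s.
\item[(iii)] For all $p>2$ and $q\ge1$,
\[
\sqrt{2L_p}-C\le K^c_{p,q}\le K_{p,q}\le\sqrt{2L_p}+Cq,\qquad
K^c_{p,q}\le\sqrt{2L_p}+C\sqrt q .
\]
Moreover $K_{p,q}\asymp\sqrt{L_p}+q$ and
$K^c_{p,q}\asymp\sqrt{L_p}+\sqrt q$, uniformly in $p$ and $q$.
\end{enumerate}
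\end{theorem}

\begin{proof}
(i) If $\vartheta\ge\sqrt{2\LL}-c$, the new excess is at most
$R(M)+c[M]_\infty^{1/2}$. Otherwise $\theta_u-\vartheta(e^u)\to\infty$ along
some sequence $u\to\infty$. By Lemma \ref{cover} the new excess of $B$ is at
least $(\theta_u-\vartheta(e^u))\mu_u^{1/2}$, and $\mu_u\to1$ in probability.

(ii) In the first case $\tilde\psi\le c^2\psi$ on $(0,1]$ for some $c\ge1$.
As $\tilde\psi(x/c)\le\tilde\psi(x)/c^2$, we get
$\|\M\|_{\tilde\psi\var}\le c\|\M\|_{\psi\var}$. In the second case
$\chi(x)\LL(1/x)\to\infty$ along some sequence $x\to0$. Fix $c\ge1$ and
define $u$ by $e^{-u/2}=cx$. The intervals of Lemma \ref{cover} have
$|B_I|/c\ge x$, so
\[
\sum_I\tilde\psi(|B_I|/c)\ge c^{-2}\theta_u^2\,\chi(x)\,\mu_u .
\]
Since $\theta_u^2\sim2\LL(1/x)$, this tends to infinity in probability.

(iii) The upper bounds follow from Lemma \ref{path} and Theorem \ref{main}.
For the lower bound we may assume that $L=L_p$ is large. Take $u=e^L/L$ in
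Lemma \ref{cover}. Then
$\sum_I|B_I|^p\ge\theta_u^p\,e^{-u(p-2)/2}\mu_u$, and so
\[
\E\|\mathbf B\|_{p\var}\ge\theta_u\,e^{-1/(2L)}\,\E\mu_u\ge\sqrt{2L}-3 .
\]
Finally, $K^c_{p,q}\ge\|B_1\|_{L^q}\ge c\sqrt q$. Also $K_{p,q}\ge q-1$ for
$q\ge2$, because $q-1$ is the best constant in
$\|M_\infty\|_{L^q}\le C\|[M]_\infty^{1/2}\|_{L^q}$ for real martingales
\cite{Bu}. Together these bounds give the two equivalences.
\end{proof}

\section{Weights}

Let $1<q<\infty$ and $q'=q/(q-1)$. Let $w>0$ be a random variable such that
$w$ and $\tilde w=w^{-1/(q-1)}$ are integrable. In this section $U_\tau$
stands for $\E(U|\F_\tau)$, and the $A_q$ characteristic of $w$ is
$Q=\sup_\tau\|w_\tau\tilde w_\tau^{\,q-1}\|_{L^\infty}$, the supremum being
over stopping times. We combine Proposition \ref{davis} with the sparse
domination method of Lacey \cite{La} and of Domelevo and Petermichl
\cite{DP}. The closing duality argument is a standard one; see \cite{Moen}.

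\begin{theorem}\label{weights}
Let $X\in L^q(w;\R^d)$ and $M_t=X_t-X_0$. Then
\[
\big\|R(M)+[M]_\infty^{1/2}\big\|_{L^q(w)}\le
C_q\,Q^{\max(1,1/(q-1))}\|X\|_{L^q(w)} .
\]
Consequently the same bound holds for $\|\M\|_{\psi\var}$ and for
$\sup_{p>2}(1+L_p)^{-1/2}\|\M\|_{p\var}$.
\end{theorem}

\begin{proof}
Write $S_t(N)=R_t(N)+[N]_t^{1/2}$ and $Y_t=\E(|X|\,|\,\F_t)$. For a constant
$\Lambda$ to be chosen, let $\tau_0=0$, $N^k=M-M^{\tau_k}$ and
\[
\tau_{k+1}=\inf\{t\ge\tau_k:S_t(N^k)+Y_t>\Lambda Y_{\tau_k}\}.
\]
On $\{\tau_k<\infty\}$ put $\rho=\inf\{t\ge\tau_k:Y_t>4Y_{\tau_k}\}$. By
Doob's inequality, $\Prob(\rho<\infty|\F_{\tau_k})\le1/4$. Since
$\sup_{t\le\rho}|N^k_t|\le5Y_{\tau_k}+Y_\rho$, Proposition \ref{davis} and
Theorem \ref{BDG} give $\E(S_\rho(N^k)|\F_{\tau_k})\le C_0Y_{\tau_k}$. We
choose $\Lambda=4C_0+4$. Then the disjoint events
$E_k=\{\tau_k<\infty=\tau_{k+1}\}$ satisfy
\begin{equation}\label{sparse}
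\Prob(E_k|\F_{\tau_k})\ge1/2\quad\text{on }\{\tau_k<\infty\}.
\end{equation}
In particular only finitely many $\tau_k$ are finite. As
$|\Delta M_t|\le Y_t+Y_{t-}$, Lemma \ref{glue}(iii) shows that
$S_{\tau_{k+1}}(N^k)\le3\Lambda Y_{\tau_k}
+2Y_{\tau_{k+1}}\one_{\tau_{k+1}<\infty}$. By Lemma \ref{glue}(ii),
\begin{equation}\label{dom}
S_\infty(M)\le C\sum_kY_{\tau_k}\one_{\tau_k<\infty}.
\end{equation}

Fix $k$, write $\tau=\tau_k$, and work on $\{\tau<\infty\}$. Put
\[
D=w_\tau^{1/q}\tilde w_\tau^{1/q'}\le Q^{1/q},\qquad
\alpha=\frac{(w\one_{E_k})_\tau}{w_\tau}\le1,\qquad
\beta=\frac{(\tilde w\one_{E_k})_\tau}{\tilde w_\tau}\le1 .
\]
By (\ref{sparse}) and H\"older's inequality,
$1\le2D\alpha^{1/q}\beta^{1/q'}$. With $\gamma=\max(q-1,1/(q-1))$ it follows
that $1\le(2D)^\gamma\alpha^{1/q'}\beta^{1/q}$, and therefore
\begin{equation}\label{Aq}
w_\tau\tilde w_\tau\le2^\gamma Q^{(1+\gamma)/q}\,
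(\tilde w\one_{E_k})_\tau^{1/q}\,(w\one_{E_k})_\tau^{1/q'} .
\end{equation}
Note that $(1+\gamma)/q=\max(1,1/(q-1))$.

Let $f=|X|/\tilde w$, so that $\|f\|_{L^q(\tilde w)}=\|X\|_{L^q(w)}$, and let
$g\ge0$ with $\|g\|_{L^{q'}(w)}=1$. Let $f^{(k)}$ and $g^{(k)}$ be the
conditional expectations of $f$ and $g$ given $\F_{\tau_k}$ under the
measures $\tilde w\,d\Prob$ and $w\,d\Prob$ respectively. By (\ref{dom}),
(\ref{Aq}) and H\"older's inequality,
\begin{align*}
\E\big(S_\infty(M)\,gw\big)
&\le C\sum_k\E\big(f^{(k)}g^{(k)}w_{\tau_k}\tilde w_{\tau_k};
\,\tau_k<\infty\big)\\
&\le C_qQ^{(1+\gamma)/q}
\Big(\sum_k\E\big((f^{(k)})^q\tilde w;E_k\big)\Big)^{1/q}
\Big(\sum_k\E\big((g^{(k)})^{q'}w;E_k\big)\Big)^{1/q'}.
\end{align*}
The $E_k$ are disjoint, so Doob's inequality under the two measures bounds
the last two factors by $q'\|X\|_{L^q(w)}$ and $q$. Duality gives the first
claim, and Lemma \ref{path} gives the others.
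\end{proof}

\end{document}
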